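\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\Ml}{\underline{\mathcal M}}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathsf P}
\newcommand{\Lac}{L^2_{\mathrm{ac}}}
\newcommand{\Lc}{L^2_{\mathrm{cont}}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\begin{document}

\title[Spectral projections on asymptotically hyperbolic manifolds]
{The $L^2$-range of the generalized spectral projections of the Hodge-de Rham Laplacian on asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
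Strichartz's conjecture on the spectral decomposition of $L^2$ differential forms was proved on the real hyperbolic space by Boussejra and Koufany. We settle it for asymptotically hyperbolic manifolds, with no symmetry. If the deviation $\kappa(r)$ from hyperbolic geometry satisfies $\int^\infty r\kappa(r)\diff r<\infty$, then in every degree the conjecture holds if and only if no geodesic is trapped. It holds regardless of trapping once a fixed compact set is removed from the balls. The decay condition is optimal, except for coexact forms of degree $(n-1)/2$, where the optimal condition is $\int^\infty\kappa<\infty$. The converse half of the conjecture is proved on every complete manifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complete, connected, oriented Riemannian manifold of dimension $n\geqslant2$, and let $\Delta=d\delta+\delta d$ be its Hodge-de Rham Laplacian. A square-integrable $p$-form $f$ is the orthogonal sum of an exact part $f_d$, a coexact part $f_\delta$ and a harmonic part. Put $\rho=(n-1)/2$. On the real hyperbolic space $H^n(\R)$, Strichartz \cite{Str} wrote
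$$
f_\delta=\int_0^\infty\Q_\lambda f\diff\lambda,\qquad \Delta\Q_\lambda f=(\lambda^2+(\rho-p)^2)\Q_\lambda f,
$$
and showed that for a dense set of $f$, with $B(R)$ the ball of radius $R$ about a fixed point,
\begin{equation}\label{stri}
\|f_\delta\|^2=\pi\lim_{R\to\infty}\int_0^\infty\frac1R\int_{B(R)}|\Q_\lambda f|^2\diff x\diff\lambda .
\end{equation}
He conjectured \cite[p.~146]{Str} that \eqref{stri} holds for all $f\in L^2$ and, conversely, that a family of eigenforms for which the right-hand side is finite comes from an $L^2$ form. The Hodge operator turns the parallel conjecture for $f_d$ into this one, so we discuss only coexact forms, in all degrees $0\leqslant p\leqslant n-1$.

The conjecture was proved by Boussejra and Koufany \cite[Theorem 5.1]{BK}. Its scalar analogue is known on all symmetric spaces of noncompact type, see Ionescu \cite{Io} and Kaizuka \cite{Kai}, and other homogeneous bundles are treated in \cite{BK2,BO}. These works rely on the isometry group, through the Poisson and Helgason Fourier transforms.

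The conjecture itself does not mention the group, and in this paper we determine what remains of it without symmetry. Call $X$ asymptotically hyperbolic if, far from a compact domain, the principal curvatures of the hypersurface at distance $r$ from that domain differ from $1$ by at most $\kappa(r)$, where $\kappa$ is non-increasing and tends to $0$. Our decay condition is
\begin{equation}\label{decay}
\int_0^\infty\bigl(1+|\rho-p|\,r\bigr)\kappa(r)\diff r<\infty .
\end{equation}
We prove the following.
\begin{enumerate}
\item[(a)] The converse half of the conjecture holds on every complete manifold, with $(\rho-p)^2$ replaced by any lower bound $m^2$ for the essential spectrum on coexact forms (Theorem \ref{converse}).
\item[(b)] Under \eqref{decay}, the whole conjecture holds on the continuous part of $L^2$ if and only if $X$ has no trapped geodesic (Theorem \ref{main}).
\item[(c)] Under \eqref{decay}, it holds whatever the trapping if $B(R)$ is replaced by $B(R)\setminus K$, for a suitable compact set $K$ (Theorem \ref{main}).
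\item[(d)] Every rate $\kappa$ violating \eqref{decay} admits a counterexample, up to an exponentially small term. For $p\ne\rho$ it is a Cartan-Hadamard manifold (Theorem \ref{sharp}).
\end{enumerate}
We make no assumption on resonances at the bottom of the continuous spectrum, on $L^2$-harmonic forms, or on derivatives of the curvature, and $X$ need not have a smooth conformal compactification.

Several related results are known without symmetry. For functions and fixed $\lambda$, the theory of Agmon and H\"ormander \cite{AH} has been extended to manifolds with hyperbolic ends by Isozaki and Kurylev \cite{IK} and by Ito and Skibsted \cite{IS}; see also Kumura \cite{Ku}. Formula \eqref{stri} requires in addition bounds that are uniform as $\lambda\to0$ and $\lambda\to\infty$. Chen and Hassell \cite{CH} estimate the scalar spectral measure at both ends, for nontrapping conformally compact metrics with no resonance at the threshold. For forms, Mazzeo \cite{Ma} found the essential spectrum of conformally compact metrics, and Vasy \cite{Va} obtained high energy resolvent estimates for even metrics. To our knowledge (a)--(d) are new, also for $p=0$.

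Our approach treats an eigenform $u$ and its differential as a solution of a Maxwell system. This system has an almost monotone radial energy, and the Hodge decomposition of the level sets of $r$ makes it behave like a scalar equation. Only the second fundamental form enters these computations. Several ideas are borrowed from the scalar theory. Weighted radial energies go back to Kato \cite{Ka}, and are used systematically by Rodnianski and Tao \cite{RT}. That trapping costs nothing outside a large compact set was discovered, for resolvents, by Burq \cite{Bu2} and by Cardoso and Vodev \cite{CV}. The obstruction caused by a trapped geodesic is that of Ralston \cite{Ra}. The proof of (a) adapts the M\'at\'e-Nevai bound for Christoffel functions \cite{MN}, and \eqref{decay} is the analogue of the Faddeev-Marchenko condition of one-dimensional scattering \cite{DT}.

The paper is organized as follows. Section 2 fixes the notation, and Section 3 proves (a) by means of a restriction estimate. The main theorems are stated in Section 4. In Section 5 we study eigenforms at infinity, and in Section 6 we make the estimates uniform in $\lambda$. Section 7 proves a Plancherel formula, Section 8 the main theorem, and Section 9 its optimality. The computations behind three lemmas are given in an appendix.

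\section{Notations and preliminaries}

\subsection{Generalized spectral projections}
Fix $p\in\{0,\dots,n-1\}$, a real number $m$ and a point $o\in X$. We write $B(R)=B(o,R)$, and $\|\cdot\|_D$ for the $L^2$-norm over a set $D$. For $\lambda>0$ we always put $\mu=\sqrt{\lambda^2+m^2}$, and we define
$$
\E_\lambda=\{u\in C^\infty(\textstyle\bigwedge^pX):\ \delta u=0,\ \Delta u=\mu^2u\},\qquad
\displaystyle\Ml(u)=\liminf_{R\to\infty}\frac1R\|u\|^2_{B(R)}.
$$
When the limit exists we denote it by $\M(u)$. A \emph{family of eigenforms} is a measurable map $\psi:\lambda\mapsto\psi_\lambda\in L^2_{\rm loc}$, defined up to null sets, with $\psi_\lambda\in\E_\lambda$ for a.e.\ $\lambda>0$.

The operator $\Delta$ is essentially self-adjoint on $C_c^\infty$, and the wave equation has unit propagation speed \cite{Ch}. Let $L^2_\delta$ be the closure of $\delta C_c^\infty(\bigwedge^{p+1}X)$. For a Borel set $I\subset\R_>=(0,\infty)$, let $\PP(I)$ be the orthogonal projection onto the spectral subspace of $\Delta|_{L^2_\delta}$ for $\{\lambda^2+m^2:\lambda\in I\}$. Put $\nu_f(I)=\|\PP(I)f\|^2$, and let $\nu_f'$ be the density of the absolutely continuous part of $\nu_f$. We denote by $\Lac$ the space of $f=\PP(\R_>)f$ for which $\nu_f$ is absolutely continuous, and by $\Lc$ the orthogonal complement in $L^2_\delta$ of all $L^2$-eigenforms.

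By elliptic regularity, $1_D1_{[0,t]}(\Delta)$ is Hilbert-Schmidt for $D$ compact and $t<\infty$. For any partition $(I_j)$ of a bounded set $I$, the Cauchy-Schwarz inequality gives $\sum_j\|\PP(I_j)f\|_D\leqslant\|1_D\PP(I)\|_{HS}\|f\|$. The Radon-Nikodym theorem for Hilbert space valued measures therefore yields
\begin{equation}\label{RN}
\PP(I)f=\int_I\psi^f_\lambda\diff\nu_f(\lambda)\quad\text{in }L^2_{\rm loc},\qquad I\text{ bounded}.
\end{equation}
Testing against countably many forms shows that $\psi^f_\lambda\in\E_\lambda$ for $\nu_f$-a.e.\ $\lambda$. Also $\psi_\lambda^f\neq0$ for $\nu_f$-a.e.\ $\lambda$, since $\PP(I)f=0$ implies $\nu_f(I)=0$. For $f\in\Lac$ we set $\Q_\lambda f=\nu_f'(\lambda)\psi_\lambda^f$. Thus $\Q f$ is the unique family of eigenforms with
\begin{equation}\label{defQ}
\PP(I)f=\int_I\Q_\lambda f\diff\lambda,\qquad I\text{ bounded}.
\end{equation}
For $X=H^n(\R)$ and $m=\rho-p$ these are Strichartz's operators.

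\subsection{Asymptotically hyperbolic manifolds}\label{ends}
Suppose that the complement of the interior of a compact domain $X_0$ is $[0,\infty)\times Y$, with metric $dr^2+g_r$, where $Y=\partial X_0\ne\emptyset$ need not be connected. We put $r=0$ on $X_0$ and $X_R=\{r\leqslant R\}$. Since $r-d(o,\cdot)$ is bounded, $X_R$ may replace $B(R)$ in the definition of $\M$. Let $S$ be the shape operator, $\partial_rg_r=2g_r(S\cdot,\cdot)$, and let $S^{[j]}$ be its extension as a derivation to $j$-forms on $Y$. Put
$$
A_j=\tfrac12\operatorname{tr}S-S^{[j]}.
$$
If $S$ has eigenvalues $s_i$, those of $A_j$ are $\frac12\sum_i s_i-\sum_{i\in I}s_i$ with $|I|=j$. We assume that there are $\gamma>0$ and a positive non-increasing function $\kappa$ such that, for large $r$,
\begin{equation}\label{H}
S\text{ is bounded},\qquad S\geqslant2\gamma,\qquad -\kappa(r)\leqslant A_p-m\leqslant\kappa(r).
\end{equation}
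We say that $X$ satisfies $(\mathrm H_0)$, resp.\ $(\mathrm H_1)$, if \eqref{H} holds with
$$
\int_0^\infty\kappa(r)\diff r<\infty,\qquad\text{resp.}\qquad\int_0^\infty(1+|m|r)\kappa(r)\diff r<\infty .
$$
An asymptotically hyperbolic manifold, for which $|S-\mathrm{Id}|\leqslant\kappa(r)$, satisfies \eqref{H} in every degree, with $m=\rho-p$ and $\rho\kappa$ in place of $\kappa$. Then $(\mathrm H_1)$ follows from \eqref{decay}. For $p=0$ the last condition in \eqref{H} concerns only the mean curvature, and $(\mathrm H_1)$ holds for instance on all noncompact symmetric spaces of rank one.

We make two normalizations under $(\mathrm H_0)$. After enlarging $X_0$, \eqref{H} holds for all $r\geqslant0$ with $\kappa\leqslant\gamma$. The formula for the eigenvalues then gives
\begin{equation}\label{gap}
A_{p-1}\geqslant m+\gamma,\qquad A_{p+1}\leqslant m-\gamma .
\end{equation}
Next put $\epsilon=\gamma/4$, and replace $\kappa$ by its majorant $\epsilon\int_0^\infty e^{-\epsilon s}\kappa((r-s)_+)\diff s$. This preserves $(\mathrm H_0)$ and $(\mathrm H_1)$, and makes $e^{\epsilon r}\kappa(r)$ continuous and increasing. Hence
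\begin{equation}\label{slow}
\kappa\leqslant\epsilon k,\qquad\text{where}\quad k(r)=\int_r^\infty\kappa .
\end{equation}
We call $X$ \emph{nontrapping} if no unit speed geodesic $\R\to X$ stays in a compact set.

\subsection{Local results}
We use interior elliptic estimates, and the fact that an eigenform vanishing on an open set is zero \cite{AKS}. Integration by parts against a cut-off gives, for $u\in\E_\lambda$ and $D'$ the $1$-neighbourhood of a compact set $D$,
\begin{equation}\label{cacc}
\|du\|_D\leqslant C(1+\mu)\|u\|_{D'},
\end{equation}
with $C$ absolute. We also need three standard semiclassical results. They involve only a compact part of $X$, and they hold for forms because $\Delta$ has scalar principal symbol.

\smallskip
\noindent(F1) \emph{If $X$ is noncompact and $D$ is compact, there is $C$ such that $\|\phi\|\leqslant e^{C\mu}\|(\Delta-\mu^2)\phi\|$ for $\mu\geqslant C$ and all smooth forms $\phi$ supported in $D$.}

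This follows from the Carleman estimate \cite{Bu1}, \cite[Chapter 7]{Zw}
$$
\mu^{3/2}\|e^{\mu\varphi}\phi\|+\mu^{1/2}\|e^{\mu\varphi}\nabla\phi\|\leqslant C\|e^{\mu\varphi}(\Delta-\mu^2)\phi\|,
$$
where $\varphi=e^{t\varphi_0}$, $t$ is large, and $\varphi_0\geqslant0$ has no critical point near $D$. Such a $\varphi_0$ exists since $X$ is connected and noncompact. The estimate absorbs first order terms, so the scalar version applies componentwise.

\smallskip
\noindent(F2) \emph{If $\Delta U_j=\mu_j^2U_j$, $\mu_j\to\infty$, and $U_j$ is bounded in $L^2_{\rm loc}$, then a subsequence of the measures $|U_j|^2\diff x$ converges vaguely to the projection of a measure on $S^*X$ invariant under the geodesic flow} \cite[Chapter 5]{Zw}.

\smallskip
\noindent(F3) \emph{Let $c$ be a unit speed geodesic. Let $\phi_\hbar$ be bounded in $L^2$, supported in a fixed compact set, and microlocalized as $\hbar\to0$ at the initial covector of $c$. Then, for each $t$, $\cos(t\sqrt{\Delta-m^2})\phi_\hbar$ tends to $0$ in $L^2$ outside any neighbourhood of $\{c(t),c(-t)\}$} \cite{Ra}, \cite[Chapters 11, 12]{Zw}.

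\section{A restriction theorem on complete manifolds}

In this section $X$ is any complete manifold, and $m$ is chosen so that
\begin{equation}\label{ess}
\text{the essential spectrum of $\Delta|_{L^2_\delta}$ is contained in $[m^2,\infty)$.}
\end{equation}
The choice $m=0$ is always allowed.

\begin{proposition}\label{restr}
Let $\phi\in C_c^\infty(\bigwedge^pX)$. For a.e.\ $\lambda>0$ and all $u\in\E_\lambda$ with $\Ml(u)<\infty$,
$$
|\langle u,\phi\rangle|^2\leqslant\pi\,\Ml(u)\,\nu'_\phi(\lambda).
$$
\end{proposition}

\begin{proof}
Let $b<m^2$. The spectrum of $\Delta|_{L^2_\delta}$ in $(-\infty,b]$ is finite; let $q$ be a real polynomial with exactly these zeros. Put $\phi_1=q(\Delta)\delta d\phi$. It is supported in some ball $B(R_0)$, and its spectral measure is carried by $(b,\infty)$. Let $\Lambda=\sqrt{\Delta-b}$ and $s=\sqrt{\mu^2-b}$. The form $\cos(t\Lambda)\phi_1$ is smooth and supported in $B(R_0+|t|)$. Its product with $u$ is an even solution of $y''=-s^2y$, so it equals $\cos(ts)\langle u,\phi_1\rangle$. Multiplying by $\frac2R\cos(ts)$ and integrating over $[0,R]$, we get
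$$
|F_R(s)\langle u,\phi_1\rangle|\leqslant\|u\|_{B(R_0+R)}\|F_R(\Lambda)\phi_1\|,\qquad
F_R(\xi)=\frac{\sin R(\xi-s)}{R(\xi-s)}+\frac{\sin R(\xi+s)}{R(\xi+s)}.
$$
The second term of $F_R$ is $O(1/R)$ uniformly for $\xi\geqslant0$. The square of the first is $\pi/R$ times the Fej\'er kernel. By the Fej\'er-Lebesgue theorem, for a.e.\ $\lambda$,
$$
R\|F_R(\Lambda)\phi_1\|^2\longrightarrow\pi\mu^4q(\mu^2)^2\,\nu_\phi'(\lambda)\frac{\diff\lambda}{\diff s},\qquad \frac{\diff\lambda}{\diff s}=\frac s\lambda .
$$
Since $\langle u,\phi_1\rangle=\mu^2q(\mu^2)\langle u,\phi\rangle$, we obtain the assertion with an extra factor $s/\lambda$. Now let $b$ tend to $m^2$ along a sequence.
\end{proof}

\begin{theorem}[The converse half of the conjecture]\label{converse}
Assume \eqref{ess}. Let $\psi$ be a family of eigenforms with $\int_0^\infty\Ml(\psi_\lambda)\diff\lambda<\infty$. Then $\psi=\Q f$ for a unique $f\in\Lac$. Moreover, every $f\in\Lac$ satisfies
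\begin{equation}\label{lower}
\nu_f'(\lambda)\leqslant\pi\,\Ml(\Q_\lambda f)\quad\text{for a.e. }\lambda>0 .
\end{equation}
\end{theorem}

By Fatou's lemma, the hypothesis on $\psi$ holds if $\liminf_{R\to\infty}\frac1R\int_0^\infty\|\psi_\lambda\|^2_{B(R)}\diff\lambda<\infty$. The constant $\pi$ is attained on $H^n(\R)$.

\begin{proof}
For a Borel set $I\subset\R_>$ and $\phi\in C_c^\infty$, Proposition \ref{restr} gives
$$
\int_I|\langle\psi_\lambda,\phi\rangle|\diff\lambda\leqslant\Bigl(\pi\int_I\Ml(\psi_\lambda)\diff\lambda\Bigr)^{1/2}\|\PP(I)\phi\|.
$$
By the Riesz theorem there is $f_I=\PP(I)f_I$ with $\langle f_I,\phi\rangle=\int_I\langle\psi_\lambda,\phi\rangle\diff\lambda$ and $\|f_I\|^2\leqslant\pi\int_I\Ml(\psi_\lambda)\diff\lambda$. Put $f=f_{\R_>}$. From $f=f_I+f_{\R_>\setminus I}$ we get $\PP(I)f=f_I$. Hence $f\in\Lac$, $\Q f=\psi$, and \eqref{lower} holds for this $f$. Uniqueness follows from \eqref{defQ}. For an arbitrary $f\in\Lac$, apply this to $\psi=\Q\PP(I_j)f$, where $I_j=\{\lambda\leqslant j:\Ml(\Q_\lambda f)\leqslant j\}$, and let $j\to\infty$.
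\end{proof}

\section{Announcement of the main theorems}

For a compact set $K\subset X$, possibly empty, let $\E^2_K$ be the space of families of eigenforms $\psi$ such that
$$
\|\psi\|_{+,K}^2=\sup_{R>0}\int_0^\infty\frac1R\|\psi_\lambda\|^2_{B(R)\setminus K}\diff\lambda<\infty .
$$

\begin{theorem}[Strichartz's conjecture for the spectral projections]\label{main}
Assume $(\mathrm H_1)$. Then $\Lc=\Lac$, and there is a compact set $K$ for which $(1)$ and $(2)$ hold.

$(1)$ There is $C>0$ such that $\pi^{-1/2}\|f\|\leqslant\|\Q f\|_{+,K}\leqslant C\|f\|$ for all $f\in\Lc$. Furthermore,
$$
\lim_{R\to\infty}\int_0^\infty\frac1R\|\Q_\lambda f\|^2_{B(R)\setminus K}\diff\lambda=\frac1\pi\|f\|^2 .
$$

$(2)$ The map $\Q$ is a topological isomorphism from $\Lc$ onto $\E_K^2$.

$(3)$ If $X$ is nontrapping, one can take $K=\emptyset$. Otherwise there is $f\in\Lc$ such that $\int_0^\infty\|\Q_\lambda f\|^2_{B(R)}\diff\lambda=\infty$ for all large $R$.
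\end{theorem}

For $X=H^n(\R)$ we recover the conjecture proved in \cite{BK}. There the supremum is restricted to $R>1$ when $n$ is even, and we see that this is unnecessary.

\begin{corollary}\label{cor}
Let $0\leqslant p\leqslant n-1$ and $m=\rho-p$.

$(1)$ Let $X$ be a Cartan-Hadamard manifold whose sectional curvatures satisfy $|\sec+1|\leqslant\kappa(d(o,\cdot))$, with $\kappa$ non-increasing and satisfying \eqref{decay}. Then items $(1)$ and $(2)$ of Theorem \ref{main} hold with $K=\emptyset$.

$(2)$ Let $X=\Gamma\backslash H^n(\R)$ be a noncompact convex cocompact hyperbolic manifold. Then they hold for some $K$, and they hold with $K=\emptyset$ if and only if $\Gamma$ is trivial.
\end{corollary}

Theorem \ref{main} rests on the next two results. The first takes the place of the estimate for the Poisson transform in \cite[Theorem 5.2(1)]{BK}.

\begin{theorem}[Uniform estimate for eigenforms]\label{unif}
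$(1)$ Assume $(\mathrm H_0)$. For $\lambda>0$ and $0\neq u\in\E_\lambda$, the limit $\M(u)$ exists in $(0,\infty]$.

$(2)$ Assume $(\mathrm H_1)$. There are a compact set $K$, empty if $X$ is nontrapping, and a constant $C$ such that, for all $\lambda>0$ and $u\in\E_\lambda$,
$$
\frac1R\|u\|^2_{B(x,R)\setminus K}\leqslant C\M(u).
$$
This holds for all $x\in X$ and $R\geqslant1$, and also for $x=o$ and all $R>0$.
\end{theorem}

\begin{theorem}[Plancherel formula]\label{planch}
Assume $(\mathrm H_0)$. Then \eqref{ess} holds, $\Lc=\Lac=\PP(\R_>)L^2$, and
$$
\nu_f'(\lambda)=\pi\M(\Q_\lambda f)\quad\text{for $f\in\Lc$ and a.e. }\lambda>0.
$$
\end{theorem}

Finally, the decay condition cannot be relaxed.

\begin{theorem}[Optimality]\label{sharp}
Let $m=\rho-p$, and let $\kappa$ be a positive non-increasing function violating \eqref{decay}. There is an asymptotically hyperbolic manifold $X$, with $|S-\mathrm{Id}|\leqslant\kappa(r)+e^{-r}$ for large $r$, which has the following property. For every compact $K$ there is $f\in\Lac$ such that
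$$
\int_0^\infty\|\Q_\lambda f\|^2_{B(R)\setminus K}\diff\lambda=\infty\quad\text{for all large }R.
$$
If $p\neq\rho$, one can take a Cartan-Hadamard manifold, with $r=d(o,\cdot)$ and $|\sec+1|\leqslant\kappa(r)+e^{-r}$ for large $r$.
\end{theorem}

\section{Asymptotic behaviour of eigenforms}\label{asym}

In this section we assume $(\mathrm H_0)$. From now on $|\cdot|$ is the $L^2$-norm on the hypersurface $\{r\}\times Y$, and $(\cdot,\cdot)$ is the real part of the corresponding scalar product. A prime denotes $d/dr$. For $\lambda>0$ put
$$
\theta=m/\mu,\qquad\eta=\lambda/\mu,\qquad\text{so that}\quad\theta^2+\eta^2=1.
$$
Let $u$ be a smooth coclosed $p$-form. Put $v=du/\mu$, $U=u+v$ and $h=(\Delta-\mu^2)u$. If $u\in\E_\lambda$, then $h=0$ and $(d+\delta)U=\mu U$. On $[0,\infty)\times Y$ write
$$
u=a+dr\wedge\alpha,\qquad v=\beta+dr\wedge b,
$$
with $a,b,\alpha,\beta$ tangential. We introduce the following functions of $r$:
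\begin{gather*}
T=|\alpha|^2+|\beta|^2,\qquad N=|a|^2+|b|^2+2\theta(a,b)=|b+\theta a|^2+\eta^2|a|^2,\\
E=N-T,\qquad\Phi=|U|^2=|a|^2+|b|^2+T,\qquad J=\theta(|a|^2-|\alpha|^2)+(a,b).
\end{gather*}
Note that $\frac12\eta^2\Phi\leqslant N+T\leqslant2\Phi$ and $|J|\leqslant2\Phi$. The next two lemmas are proved in the appendix.

\begin{lemma}\label{energy}
We have
\begin{gather}
E'\geqslant2\gamma T-2\kappa\bigl(N+2|\theta||a|N^{1/2}\bigr)-\frac2\mu\bigl(|b+\theta a|+|\alpha|\bigr)|h|,\label{E}\\
\bigl|\mu^{-1}J'-|b+\theta a|^2+\eta^2|a|^2\bigr|\leqslant C_\lambda\bigl(T+\kappa N+|u||h|\bigr),\label{J}\\
\tfrac12(|a|^2-|\alpha|^2)'\geqslant(m-\kappa)|u|^2-|u||du|.\label{P}
\end{gather}
\end{lemma}

The term containing $\kappa$ in \eqref{E} is bounded by $c_\lambda\kappa N$, where $c_\lambda=2+4|m|/\lambda$.

\begin{lemma}\label{diag}
Let $u\in\E_\lambda$. There are $p$-forms $w(r),z(r)$ on $Y$, smooth in $r$ with values in $L^2$, such that
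\begin{equation}\label{wz}
N=|z|^2+\eta^2|w|^2,\quad |w|^2\leqslant\Phi,\quad \max(|a|,|b|)\leqslant|w|+|z|,\quad \bigl||w|'\bigr|\leqslant\mu|z|+\kappa|w|.
\end{equation}
If $w$ vanishes on an open interval, so does $U$. Let $\sigma=\sigma(r)\geqslant0$ be smooth, and put
$$
N_\sigma=|z+\sigma w|^2+(\eta^2+\sigma^2)|w|^2,\qquad E_\sigma=N_\sigma-T.
$$
Then, with an absolute constant $C_*$, we have $\Phi\leqslant C_*\eta^{-2}(N_\sigma+T)$ and
\begin{equation}\label{Es}
E_\sigma'+2\mu\sigma E_\sigma\geqslant2\gamma T-\frac{C_*}{\eta^2}\Bigl(\kappa+\frac{|\sigma'|}{1+\sigma}\Bigr)N_\sigma .
\end{equation}
\end{lemma}

These inequalities will be integrated by means of the following lemma, in which $t_-=\max(-t,0)$.

\begin{lemma}\label{ode}
Let $N,T\geqslant0$ be any $C^1$ functions on $[r_1,\infty)$ such that $E=N-T$ satisfies $E'\geqslant2\gamma T-c\kappa N$, where $c>0$ and
\begin{equation}\label{r1}
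c\kappa(r_1)\leqslant\gamma/2,\qquad ck(r_1)\leqslant\log2.
\end{equation}
Then $E_\infty=\lim_{r\to\infty}E$ exists in $[0,\infty]$, and $E\leqslant2E_\infty$. Moreover, with $C$ depending only on $\gamma$,
$$
\int_r^\infty T+\int_r^{r+1}N\leqslant C\bigl(E_\infty+e^{-\gamma(r-r_1)}E(r_1)_-\bigr),\qquad r\geqslant r_1.
$$
\end{lemma}

\begin{proof}
Let $\varrho=e^{-ck}$, so that $\frac12\leqslant\varrho\leqslant1$. Then
\begin{equation}\label{mono}
(\varrho E)'=\varrho\bigl(E'+c\kappa(N-T)\bigr)\geqslant\gamma\varrho T\geqslant\max(0,-\gamma\varrho E).
\end{equation}
Hence $\varrho E$ is non-decreasing, and $\varrho E\geqslant-e^{-\gamma(r-r_1)}E(r_1)_-$. Integrating \eqref{mono} over $[r,\infty)$ gives the bound for $T$. The bound for $N=E+T$ follows.
\end{proof}

\begin{proposition}\label{mean}
For $u\in\E_\lambda$ the limit $\M(u)$ exists, and $E_\infty=2\eta^2\M(u)$. If $\M(u)=0$, then $u=0$.
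\end{proposition}

\begin{proof}
Apply Lemma \ref{ode} with $c=c_\lambda$ and $r_1$ large. If $E_\infty=\infty$, then $\Phi\to\infty$, and $\M(u)=\infty$ by \eqref{cacc}. Let $E_\infty<\infty$. Then $\int_r^{r+1}\Phi$ is bounded, and $T$ and $\kappa N$ are integrable. By \eqref{J}, $E-2\eta^2|u|^2-\mu^{-1}J'$ is integrable. Each unit interval contains a point at which $|J|\leqslant2\Phi$ is bounded by a fixed constant. Integrating up to such points gives $2\eta^2\M(u)=E_\infty$.

Now let $E_\infty=0$. Lemma \ref{ode} shows that $\Phi$ is integrable. Choose $r_1$ satisfying \eqref{r1} with $c=C_*\eta^{-2}$. Suppose that $e^{2\mu\sigma r}\Phi$ is integrable for some constant $\sigma\geqslant0$. By \eqref{Es}, Lemma \ref{ode} applies to $e^{2\mu\sigma r}N_\sigma$ and $e^{2\mu\sigma r}T$. Their difference is integrable, so its limit is $0$. Therefore
$$
E_\sigma\leqslant0\ \text{ on }[r_1,\infty),\qquad\int_r^{r+1}e^{2\mu\sigma s}\Phi(s)\diff s=O(e^{-\gamma r}).
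$$
In particular the integrability persists for $\sigma+\gamma/(4\mu)$. By induction, $\sigma^2|w|^2\leqslant N_\sigma\leqslant T$ on $[r_1,\infty)$ for arbitrarily large $\sigma$, with $r_1$ independent of $\sigma$. Thus $w$ and $U$ vanish for $r>r_1$, and $u=0$ by unique continuation.
\end{proof}

\section{Proof of Theorem \ref{unif} -- Uniform estimate for eigenforms}

Item (1) is contained in Proposition \ref{mean}. We now assume $(\mathrm H_1)$, and consider $u\in\E_\lambda$ with $\M(u)<\infty$. Constants are independent of $u$ and $\lambda$.

\begin{proposition}[Key estimate]\label{key}
For every sufficiently large $r_1$ there is $C$ such that, for all $\lambda>0$,
$$
\int_r^{r+1}\Phi\leqslant C\bigl(\M(u)+e^{-2\epsilon(r-r_1)}T(r_1)\bigr),\qquad r\geqslant r_1 .
$$
\end{proposition}

\begin{proof}
Let $r_1$ satisfy \eqref{r1} with $c=6$. If $\lambda\geqslant|m|$, then $c_\lambda\leqslant6$ and $\eta^2\geqslant\frac12$. The estimate then follows from Lemma \ref{ode}, since $E(r_1)_-\leqslant T(r_1)$.

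Let $0<\lambda<|m|$. The constants below do not depend on $r_1$. Fix $\ell>\M(u)^{1/2}$ and put, for $r\geqslant r_1$,
$$
\tau(r)=T(r_1)^{1/2}e^{-\epsilon(r-r_1)},\qquad\omega=\ell+\tau,\qquad G=\sup_{r\geqslant r_1}\frac{|w|}{\omega},\qquad H=\eta\ell+Gk\omega .
$$
The number $G$ is finite, because $\int_r^{r+1}\Phi$ is bounded, and hence so is $|w|$ by \eqref{wz}. We shall bound $G$ uniformly. By \eqref{slow},
\begin{equation}\label{Hp}
\kappa|w|\leqslant-H'\leqslant2\epsilon H=\tfrac\gamma2H .
\end{equation}
Since $|a|\leqslant|w|+N^{1/2}$, inequality \eqref{E} gives
$$
E'\geqslant2\gamma T-6\kappa N-4|H'|N^{1/2}\geqslant2\gamma T-\Bigl(6\kappa+\frac{|H'|}H\Bigr)N-4|H'|H .
$$
Let $\varrho=e^{-6k}$ and $Z=4H-\varrho E/H$. As $6\kappa+|H'|/H\leqslant\gamma$, we find
\begin{equation}\label{Z}
Z'\leqslant-\gamma\varrho T/H\leqslant\gamma\varrho E/H=\gamma(4H-Z).
\end{equation}
Thus $Z$ decreases to $4\eta\ell-2\eta\M(u)/\ell>0$. It follows that
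$$
E\leqslant8H^2,\qquad\int_r^\infty T\leqslant\frac2\gamma H(r)Z(r).
$$
By \eqref{Hp}, $H(r)\leqslant H(s)\leqslant e^{\gamma(r-s)/2}H(r)$ for $s\leqslant r$. Integrating $Z'\leqslant\gamma(4H-Z)$ therefore gives
$$
Z(r)\leqslant e^{-\gamma(r-r_1)}Z(r_1)+8H(r)\leqslant12H(r)+e^{-\gamma(r-r_1)}\frac{T(r_1)}{H(r)} .
$$
Since $N+T=E+2T$, we conclude that
\begin{equation}\label{NT}
\Bigl(\int_r^{r+1}(N+T)\Bigr)^{1/2}\leqslant C\bigl(\eta\ell+Gk(r)\omega(r)+\tau(r)\bigr).
\end{equation}

Next integrate the derivative of $e^{-\lambda(s-r)}|w(s)|$ over $s\geqslant r$. Using \eqref{wz}, the bound $\lambda|w|+\mu|z|\leqslant2\mu N^{1/2}$ and \eqref{NT}, we obtain
\begin{align*}
|w(r)|&\leqslant\int_r^\infty e^{-\lambda(s-r)}\bigl(2\mu N^{1/2}+\kappa|w|\bigr)\diff s\\
&\leqslant C\sum_{j\geqslant0}e^{-\lambda j}\bigl(\eta\ell+Gk(r+j)\omega(r)+\tau(r+j)\bigr)
\leqslant C\Bigl(1+G\sum_{j\geqslant0}k(r_1+j)\Bigr)\omega(r).
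\end{align*}
Here we used that $\mu$ and $\eta/(1-e^{-\lambda})$ are bounded for $0<\lambda<|m|$. By $(\mathrm H_1)$ we have $\int_0^\infty k=\int_0^\infty r\kappa<\infty$, so the last sum tends to $0$ as $r_1\to\infty$. For large $r_1$ we get $G\leqslant C+G/2$, that is, $G\leqslant2C$. Finally $\Phi\leqslant4(|w|^2+N+T)$, so $\int_r^{r+1}\Phi\leqslant C\omega(r)^2$. It remains to let $\ell$ decrease to $\M(u)^{1/2}$.
\end{proof}

We fix such an $r_1$, which we also take so large that $C_*\kappa(r_1)\leqslant\gamma/8$.

\begin{proposition}\label{low}
For each $\lambda_1>0$ there is $C$ such that, for $0<\lambda\leqslant\lambda_1$,
\begin{equation}\label{full}
\|U\|_{X_0}^2+\sup_{r\geqslant0}\int_r^{r+1}\Phi\leqslant C\M(u).
\end{equation}
\end{proposition}

\begin{proof}
Elliptic estimates for $d+\delta$ give $T(r_1)\leqslant C\|U\|^2_{X_{r_1+1}}$. By Proposition \ref{key} it is enough to show that $\|U\|^2_{X_{r_1+1}}\leqslant C\M(u)$. If this fails, there are $u_j\in\E_{\lambda_j}$ with
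$$
\|U_j\|_{X_{r_1+1}}=1,\qquad\M(u_j)\to0,\qquad\lambda_j\to\lambda_*\in[0,\lambda_1].
$$
By Proposition \ref{key}, a subsequence of $U_j$ converges in $C^\infty_{\rm loc}$ to some $U_*\neq0$ such that
$$
(d+\delta)U_*=\mu_*U_*,\qquad\mu_*=\lim\mu_j,\qquad\int_r^{r+1}|U_*|^2\leqslant Ce^{-2\epsilon r}.
$$
If $\lambda_*>0$, this contradicts Proposition \ref{mean}. If $\lambda_*=0$, then $\mu_j\ne\mu_*$ for all $j$. Moreover $\int_r^{r+1}|U_j||U_*|\leqslant Ce^{-\epsilon r}$, uniformly in $j$. Green's formula for $d+\delta$, with cut-offs tending to $1$, thus gives $\langle U_j,U_*\rangle=0$. The same bound allows us to pass to the limit, and we get $\|U_*\|^2=0$, a contradiction.
\end{proof}

\begin{proposition}\label{high}
There are $r_2$, $\lambda_1$ and $C$ such that $\int_r^{r+1}\Phi\leqslant C\M(u)$ for $r\geqslant r_2$ and $\lambda\geqslant\lambda_1$.
\end{proposition}

\begin{proof}
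We take $\lambda_1\geqslant|m|$, so that $\eta^2\geqslant\frac12$. By Lemma \ref{ode}, applied on $[r_2,\infty)$ with $c=6$, it suffices to show that $E(r_2)\geqslant0$.

Apply (F1) to $\chi U$, where $\chi=1$ on $X_{r_1+7/3}$ and $\chi=0$ outside $X_{r_1+8/3}$. Bounding the commutator by interior estimates, we find $C_1$ such that for large $\lambda$
\begin{equation}\label{carl}
\|U\|^2_{X_{r_1+2}}\leqslant e^{C_1\mu}\int_{r_1+2}^{r_1+3}\Phi .
\end{equation}
On $[r_1,r_2]$ let $\sigma(r)=\exp\bigl(\frac{\gamma}{8C_*}(r_2-r)\bigr)-1$, where $r_2\geqslant r_1+3$ is so large that $2\sigma(r_1+2)\geqslant C_1+1$. The right-hand side of \eqref{Es} is then at least $2\gamma T-\frac\gamma2N_\sigma$. With $\Psi=\exp(\gamma r+2\mu\int_{r_1}^r\sigma)$, we deduce
$$
(\Psi E_\sigma)'\geqslant\frac\gamma2\Psi(N_\sigma+T)\geqslant C^{-1}\Psi\Phi .
$$
Suppose that $E(r_2)=E_\sigma(r_2)<0$. Then $\int_s^{r_2}\Psi\Phi\leqslant C\Psi(s)T(s)$ for $r_1\leqslant s\leqslant r_2$. Integrating over $s\in[r_1,r_1+1]$ gives
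$$
\int_{r_1+2}^{r_1+3}\Phi\leqslant Ce^{-2\mu\sigma(r_1+2)}\int_{r_1}^{r_1+1}T\leqslant Ce^{-(C_1+1)\mu}\|U\|^2_{X_{r_1+2}} .
$$
For large $\lambda$, this and \eqref{carl} force $U=0$ on $X_{r_1+2}$. Then $u=0$, which contradicts $E(r_2)<0$.
\end{proof}

For small balls we need one more lemma, also proved in the appendix.

\begin{lemma}\label{small}
There is $C$ such that $\|U\|^2_{B(R)}\leqslant CR\|U\|^2_{B(1)}$ for $0<R\leqslant1$, $\lambda>0$ and $u\in\E_\lambda$.
\end{lemma}

\noindent\textbf{Proof of item (2) of Theorem \ref{unif}.}
We may enlarge $r_2$ so that $K=X_{r_2}$ contains $B(1)$. A ball $B(x,R)$ lies in $\{|r-r(x)|\leqslant R\}$. Propositions \ref{low} and \ref{high} therefore give the result for this $K$.

Let $X$ be nontrapping. We claim that \eqref{full} holds uniformly for all $\lambda>0$. Otherwise, by the same two propositions, there are $u_j\in\E_{\lambda_j}$ with $\lambda_j\to\infty$, $\|U_j\|_{X_{r_2}}=1$ and $\M(u_j)\to0$. By Proposition \ref{high}, $\|U_j\|_{X_R\setminus X_{r_2}}\to0$ for each $R$. The invariant measure given by (F2) is then non-zero and supported over $X_{r_2}$. Any point of its support generates a geodesic contained in $X_{r_2}$, which is impossible. The claim and Lemma \ref{small} give the result with $K=\emptyset$.\qed

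\section{Proof of Theorem \ref{planch} -- Plancherel formula}

We assume $(\mathrm H_0)$. The inequality opposite to \eqref{lower} will come from the following lemma.

\begin{lemma}\label{quasi}
Let $u_j\in L^2_\delta$ be smooth forms in the domain of $\Delta$, converging in $C^\infty_{\rm loc}$ to $u\in\E_\lambda$. Put $h_j=(\Delta-\mu^2)u_j$. If $\|h_j\|\to0$ and $\|u_j\|\|h_j\|\to L<\infty$, then $\M(u)\leqslant L/\lambda$.
\end{lemma}

\begin{proof}
Choose $r_1$ as in \eqref{r1} with $c=c_\lambda$, and let $\varrho=e^{-ck}$. Put $F_j=\frac2\mu(|b_j+\theta a_j|+|\alpha_j|)|h_j|$. Since $\|v_j\|\leqslant\|u_j\|+\mu^{-2}\|h_j\|$, the integrals $\int F_j$ are bounded. Each $\Phi_j$ is integrable, so $E_j$ and $J_j$ tend to $0$ along some sequence $r\to\infty$. From \eqref{E}, computing as in \eqref{mono}, we get
\begin{equation}\label{inh}
\varrho(r)E_j(r)+\frac\gamma2\int_r^\infty T_j\leqslant\int_{r_1}^\infty F_j,\qquad r\geqslant r_1 .
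\end{equation}
The numbers $E_j(r_1)$ and $J_j(r_1)$ are bounded. Hence $\int_{r_1}^\infty T_j$ is bounded and $E_j$ is uniformly bounded above, so that $\int_{r_1}^\infty\kappa N_j$ is bounded too. Integrating \eqref{J} now gives
$$
\int_{r_1}^\infty|b_j+\theta a_j|^2\leqslant\eta^2\|u_j\|^2+O(1).
$$
Consequently $\int_{r_1}^\infty F_j\leqslant\frac2\mu(\eta\|u_j\|+O(1))\|h_j\|$, which tends to $2\eta L/\mu$. Letting $j\to\infty$ and then $r\to\infty$ in \eqref{inh}, we obtain $2\eta^2\M(u)=E_\infty\leqslant2\eta L/\mu$.
\end{proof}

\noindent\textbf{The essential spectrum.}
The polar decomposition of $\star d$ makes $\Delta$ on coexact $p$-forms unitarily equivalent to $\Delta$ on coexact $(n-1-p)$-forms. The eigenvalues of $A_{n-1-p}$ are those of $-A_p$. To prove \eqref{ess} we may therefore assume $m>0$. If it fails, there is an orthonormal sequence $u_j\in L_\delta^2$ with spectrum in $[0,t^2]$, for some $0\leqslant t<m$. Then $\|du_j\|\leqslant t$, and $u_j\to0$ in $L^2_{\rm loc}$ by compactness. Multiply \eqref{P} by a cut-off which is $0$ on $X_R$ and $1$ outside $X_{R+1}$, and integrate. In the limit $j\to\infty$ we get $m-\kappa(R)\leqslant t$, which is false for large $R$.

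\medskip
\noindent\textbf{Absolute continuity.}
Suppose that $\PP(\R_>)L^2\neq\Lac$. Then there is $f=\PP(\R_>)f\ne0$ such that $\nu_f$ is singular and compactly supported in $\R_>$. Let $I_t=(\lambda-t,\lambda+t)$. By \eqref{RN} and the Lebesgue-Besicovitch theorem, for $\nu_f$-a.e.\ $\lambda$ we have, as $t\to0$,
$$
u_t:=\frac{\PP(I_t)f}{\nu_f(I_t)}\longrightarrow\psi^f_\lambda\neq0\ \text{ in }L^2_{\rm loc},\qquad\frac t{\nu_f(I_t)}\longrightarrow0 .
$$
Here $\|u_t\|^2=1/\nu_f(I_t)$, and $h_t=(\Delta-\mu^2)u_t$ satisfies $\|h_t\|\leqslant Ct\|u_t\|$. So $\|h_t\|$ and $\|u_t\|\|h_t\|$ tend to $0$. Since the spectral support is bounded, $\Delta^jh_t\to0$ for every $j$, and $u_t$ converges in $C^\infty_{\rm loc}$. Lemma \ref{quasi} gives $\M(\psi_\lambda^f)=0$, contrary to Proposition \ref{mean}. Hence $\PP(\R_>)L^2=\Lac$, and by \eqref{ess} this space is $\Lc$.

\medskip
\noindent\textbf{The density.}
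We may assume that $f\in\Lac$ and that $\nu_f$ is compactly supported in $\R_>$. Let $P_t(s)=\frac1\pi\frac t{s^2+t^2}$ and $u_t=\int P_t(s-\lambda)\diff\PP(s)f$. The kernels $2\pi tP_t(s)^2$ and $2\pi t^{-1}s^2P_t(s)^2$ have integral $1$ and are bounded by $2P_t(s)$. At Lebesgue points $\lambda$ of $\Q f$ and of $\nu_f'$ we thus have, as $t\to0$,
$$
u_t\to\Q_\lambda f\ \text{ in }L^2_{\rm loc},\qquad2\pi t\|u_t\|^2\to\nu_f'(\lambda),\qquad\frac{2\pi}t\|(\Delta-\mu^2)u_t\|^2\to4\lambda^2\nu_f'(\lambda).
$$
As before, the convergence holds in $C^\infty_{\rm loc}$. Lemma \ref{quasi} applies with $L=\lambda\nu'_f(\lambda)/\pi$, and gives $\pi\M(\Q_\lambda f)\leqslant\nu_f'(\lambda)$. The reverse inequality is \eqref{lower}.\qed

\section{Proof of Theorem \ref{main} -- Strichartz's conjecture for spectral projections}

\noindent\textbf{Proof of items (1) and (2).}
Let $K$ be given by Theorem \ref{unif}, and let $f\in\Lc$. The functions $\lambda\mapsto\frac1R\|\Q_\lambda f\|^2_{B(R)\setminus K}$ are bounded by $C\M(\Q_\lambda f)$ and converge to $\M(\Q_\lambda f)$. By Theorem \ref{planch}, the latter has integral $\|f\|^2/\pi$. Item (1) follows by dominated convergence. If $\psi\in\E_K^2$, Fatou's lemma gives $\int_0^\infty\M(\psi_\lambda)\diff\lambda<\infty$, and $\psi$ is in the range of $\Q$ by Theorem \ref{converse}. Together with (1), this proves (2).

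\medskip
\noindent\textbf{Proof of item (3).}
The nontrapping case is covered by the above. For the other case, consider for a compact set $D$ the estimate
\begin{equation}\label{kato}
\int_0^\infty\|\Q_\lambda f\|_D^2\diff\lambda\leqslant C_D\|f\|^2,\qquad f\in\Lac .
\end{equation}
By \eqref{defQ} and the closed graph theorem, \eqref{kato} holds as soon as its left-hand side is finite for every $f\in\Lac$. So it suffices to disprove \eqref{kato} when the interior of $D$ contains a complete unit speed geodesic $c$.

Put $\Lambda=\sqrt{\Delta-m^2}$. If \eqref{kato} holds, the Plancherel theorem in $t$ gives
\begin{equation}\label{time}
\int_\R\|\cos(t\Lambda)f\|_D^2\diff t\leqslant\pi C_D\|f\|^2,\qquad f\in\Lac .
\end{equation}
Take a chart centred at $c(0)$, and let $\xi_0$ be the covector dual to $\dot c(0)$. Let $\Omega$ be a smooth $(p+1)$-form compactly supported in the chart, with $\iota_{\dot c(0)}\Omega\ne0$. Put
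$$
\phi_\hbar=\hbar^{1-n/4}\,\delta\bigl(e^{(i\xi_0\cdot x-x\cdot x)/\hbar}\,\Omega\bigr),\qquad f_\hbar=\PP(\R_>)\phi_\hbar\in\Lac .
$$
The forms $\phi_\hbar$ are coexact, satisfy the hypotheses of (F3), and tend weakly to $0$. After scaling $\Omega$, their norms tend to $1$. Since $1_{[0,m^2]}(\Delta)$ is compact on forms with fixed compact support, $\|\phi_\hbar-f_\hbar\|\to0$. Now $\int_{-t_0}^{t_0}\cos^2(t\lambda)\diff t\geqslant\frac34t_0$ for all $\lambda,t_0>0$. Hence, by (F3) and \eqref{time},
$$
\frac34t_0\leqslant\liminf_{\hbar\to0}\int_{-t_0}^{t_0}\|\cos(t\Lambda)f_\hbar\|^2\diff t=\liminf_{\hbar\to0}\int_{-t_0}^{t_0}\|\cos(t\Lambda)f_\hbar\|_D^2\diff t\leqslant\pi C_D .
$$
This is false for large $t_0$.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
(1) The manifold is nontrapping, and the geodesic spheres about $o$ have $S\geqslant0$. Along radial geodesics the Riccati equation reads
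$$
(S-\mathrm{Id})'+(S+\mathrm{Id})(S-\mathrm{Id})=O(\kappa).
$$
So the Hilbert-Schmidt norm $y$ of $S-\mathrm{Id}$ satisfies $y'\leqslant-y+C\kappa$. Thus $y\leqslant C(e^{-r/2}+\kappa(r/2))$ for large $r$, and $(\mathrm H_1)$ holds.

(2) Near infinity the metric is $x^{-2}(dx^2+\bar g_x)$, with $\bar g_x$ smooth up to $x=0$. Taking $r=-\log x$, up to a constant, gives $S=\mathrm{Id}+O(e^{-r})$. If $\Gamma$ is not trivial, $X$ has a closed geodesic.
\end{proof}

\section{Proof of Theorem \ref{sharp} -- Optimality of the decay condition}

We construct a solution for $\lambda=0$ which decays at infinity without being square-integrable.

\medskip
\noindent\textbf{Case $m>0$.}
Let $\kappa_0=\min(\kappa,r^{-2})$. We have $\int^\infty r\kappa_0=\infty$. Indeed, either $\kappa_0=\kappa$ for large $r$, or $\kappa(R)\geqslant R^{-2}$ for arbitrarily large $R$, and then $\int_{R/2}^Rr\kappa_0\geqslant3/8$. Averaging $\kappa_0$ over $[r,r+1]$ against a bump function gives a smooth $\kappa_1$ with $\kappa_0(r+1)\leqslant\kappa_1(r)\leqslant\kappa_0(r)$ and $|\kappa_1'|\leqslant C\kappa_0$. The function $k_1(r)=\int_r^\infty\kappa_1$ satisfies
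\begin{equation}\label{k1}
k_1\leqslant\frac1r,\qquad k_1(r)\leqslant\int_0^\infty\min(\kappa_0(r),s^{-2})\diff s=2\kappa_0(r)^{1/2},\qquad\int^\infty k_1=\infty .
\end{equation}

Consider on $\R^n$ a metric $dr^2+\varphi(r)^2g_{S^{n-1}}$ with $\varphi=\sinh$ near $0$, and put $s=\varphi'/\varphi$. Then $S=s\,\mathrm{Id}$, and the sectional curvatures lie between $-s'-s^2$ and $\varphi^{-2}-s^2$. Since $p\leqslant n-2$, there is a coclosed $p$-eigenform $\Omega$ on $S^{n-1}$, of norm $1$, with eigenvalue $\zeta\geqslant1$. For a function $y(r)$, the form $\varphi^{-m}y\,\Omega$ is coclosed and has squared norm $\int|y|^2\diff r$. On such forms $\Delta-m^2$ acts as
$$
\mathcal L=-\frac{d^2}{dr^2}+V,\qquad V=\zeta\varphi^{-2}+ms'+m^2(s^2-1).
$$
For $y_0>0$ put $q=ms-y_0'/y_0$. Where $q\neq0$, the equation $\mathcal Ly_0=0$ is equivalent to
\begin{equation}\label{ric}
\frac{\varphi'}\varphi=1+\frac{(q-m)^2-q'-\zeta\varphi^{-2}}{2mq}.
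\end{equation}

For $\varphi=\sinh$ we have $V=(\zeta+m(m-1))/\sinh^2r$, and the numerator is at least $3/4$. The solution which vanishes at $0$ can be taken positive and increasing. Its logarithmic derivative $x>0$ satisfies $x'=V-x^2$, so $x$, $x'$ and $x''$ tend to $0$. The corresponding function $q_0=m\coth r-x$ thus tends to $m$, and its first two derivatives tend to $0$.

Let $0<\varepsilon\leqslant\frac12$ be small and $r_*$ large. Using a translate of a fixed cut-off, define $q$ equal to $q_0$ near $(0,r_*]$ and to $m+\varepsilon k_1$ on $[r_*+1,\infty)$. Let $\varphi=\sinh$ on $[0,r_*]$, and continue it as the solution of \eqref{ric}. On $[r_*,\infty)$ the functions $q-m$, $q'$ and $q''$ are uniformly small. By continuity, \eqref{ric} keeps $s\geqslant\frac34$, the solution is global, and $\varphi^{-2}$, $s-1$ and $s'$ are uniformly small. So the metric is complete and negatively curved. By \eqref{k1} and \eqref{ric}, for large $r$,
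$$
|s-1|+|s'|+\varphi^{-2}\leqslant C\varepsilon\kappa_0+O(e^{-3r/2}),
$$
with $C$ independent of $\varepsilon$. For small $\varepsilon$ this gives the required bounds on $S$ and on the curvature.

Let $y_0>0$ be defined by $y_0'/y_0=ms-q$. Then $\mathcal Ly_0=0$, $y_0$ vanishes at $0$, and $y_0'/y_0+\varepsilon k_1$ is integrable at infinity. By \eqref{k1},
\begin{equation}\label{y0}
y_0\to0\ \text{ at infinity},\qquad y_0\notin L^2 .
\end{equation}
The operator $\mathcal L$ is limit point at both ends, hence essentially self-adjoint on $C_c^\infty(0,\infty)$. So the space of forms $\varphi^{-m}y\,\Omega$, $y\in L^2$, reduces $\Delta$. The identity
\begin{equation}\label{ground}
\langle\mathcal L(\chi y_0),\chi y_0\rangle=\int|\chi'|^2y_0^2\diff r
\end{equation}
and \eqref{y0} show that $\mathcal L\geqslant0$ and $\ker\mathcal L=0$. Since $V$ is integrable at infinity, the positive spectrum of $\mathcal L$ is absolutely continuous. Thus this reducing subspace lies in $\Lac$.

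Suppose that \eqref{kato} holds for an annulus $D=\{R\leqslant r\leqslant R+1\}$. For $t>0$ and $f\in\Lac$ in the domain of $\Delta$, the Cauchy-Schwarz inequality gives
$$
\|f\|_D^2\leqslant\frac\pi{2t}\int_0^\infty(\lambda^2+t^2)\|\Q_\lambda f\|_D^2\diff\lambda\leqslant\frac{\pi C_D}{2t}\langle(\Delta-m^2+t^2)f,f\rangle .
$$
Take the form corresponding to $y=\chi(tr)y_0$, where $\chi\in C_c^\infty(\R)$ is real and equal to $1$ near $0$. It lies in the domain, because $y$ and $\mathcal Ly$ are in $L^2$. For small $t$ the left-hand side is a positive constant. By \eqref{ground}, the right-hand side is $\frac\pi2C_D\,t\int(\chi^2+\chi'^2)(tr)\,y_0^2\diff r$, which tends to $0$ with $t$ by \eqref{y0}. So \eqref{kato} fails on every annulus. Choosing $D$ far from $K$ and using the closed graph theorem, we obtain the required $f$.

\medskip
\noindent\textbf{Case $m<0$.}
Take the manifold and the form $f$ constructed for the degree $n-1-p$, and put $\tilde f=\star d\Delta^{-1/2}f$. Then $\tilde f\in\Lac$ has degree $p$, and $\Q_\lambda f=\pm\mu^{-1}\star d\Q_\lambda\tilde f$. As $\mu\geqslant|m|$, inequality \eqref{cacc} gives $\|\Q_\lambda f\|_D\leqslant C\|\Q_\lambda\tilde f\|_{D'}$. So $\tilde f$ has the required property.

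\medskip
\noindent\textbf{Case $m=0$.}
Here $n=2p+1$ and $p\geqslant1$. As above, choose a smooth, non-increasing, non-integrable $\kappa_1\leqslant\min(\kappa,1/r)$. Let $y_0>0$ be smooth and even on $\R$, with $y_0'/y_0=-\kappa_1/2$ near $+\infty$. Then \eqref{y0} holds. Give $\R\times\mathbb T^{2p}$ the metric
$$
dr^2+\cosh^2r\,\bigl(y_0^{-4}dx_1^2+dx_2^2+\dots+dx_{2p}^2\bigr).
$$
Both ends satisfy the required bound on $S$. The forms $y\,y_0^{-1}dx_1\wedge\dots\wedge dx_p$ are coclosed, and their squared norm is a constant multiple of $\int_\R|y|^2\diff r$. On them $\Delta$ acts as $\mathcal L$ with the integrable potential $V=y_0''/y_0$. The argument following \eqref{y0} applies, with $\R$ in place of $(0,\infty)$.\qed

\section{Appendix}

We keep the notation of Section \ref{asym}, and write $h=h_T+dr\wedge h_N$. Let $d_Y$ and $\delta_Y$ be the differential and codifferential of $(Y,g_r)$. On $j$-forms on $Y$ depending on $r$, put $\mathcal D=\partial_r+A_j$. Then $(\xi_1,\xi_2)'=(\mathcal D\xi_1,\xi_2)+(\xi_1,\mathcal D\xi_2)$. With $A=A_j$ in each degree $j$,
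\begin{align*}
d(\xi_1+dr\wedge\xi_2)&=d_Y\xi_1+dr\wedge\bigl((\mathcal D-A)\xi_1-d_Y\xi_2\bigr),\\
\delta(\xi_1+dr\wedge\xi_2)&=\delta_Y\xi_1-(\mathcal D+A)\xi_2-dr\wedge\delta_Y\xi_2 .
\end{align*}
The equations $du=\mu v$, $\delta v=\mu u+h/\mu$, $\delta u=0$ and $dv=0$ therefore give
\begin{equation}\label{max}
\begin{aligned}
\mathcal Da&=A_pa+\mu b+d_Y\alpha,&\quad\mathcal Db&=-A_pb-\mu a+\delta_Y\beta-h_T/\mu,\\
\mathcal D\alpha&=-A_{p-1}\alpha+\delta_Ya,&\mathcal D\beta&=A_{p+1}\beta+d_Yb,\\
d_Ya&=\mu\beta,&\delta_Yb&=-\mu\alpha-h_N/\mu .
\end{aligned}
\end{equation}
Integrating by parts on $Y$, we obtain
\begin{align}
\tfrac12(|a|^2-|\alpha|^2)'&=(A_pa,a)+(A_{p-1}\alpha,\alpha)+\mu(a,b),\label{i1}\\
\tfrac12(|b|^2-|\beta|^2)'&=-(A_pb,b)-(A_{p+1}\beta,\beta)-\mu(a,b)-(b,h_T)/\mu,\label{i2}\\
(a,b)'&=\mu(|v|^2-|u|^2)-(u,h)/\mu .\label{i3}
\end{align}

\begin{proof}[Proof of Lemma \ref{energy}]
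Put $W=A_p-m$ and $\widetilde T=((A_{p-1}-m)\alpha,\alpha)+((m-A_{p+1})\beta,\beta)$. Then $\|W\|\leqslant\kappa$, and $\widetilde T\geqslant\gamma T$ by \eqref{gap}. The sum of \eqref{i1}, \eqref{i2} and $\theta$ times \eqref{i3} is
\begin{equation}\label{exact}
\tfrac12E'=\widetilde T+(Wa,a)-(Wb,b)-\mu^{-1}\bigl[(b+\theta a,h_T)+\theta(\alpha,h_N)\bigr].
\end{equation}
With $\xi=b+\theta a$ we have $(Wa,a)-(Wb,b)=\eta^2(Wa,a)-(W\xi,\xi)+2\theta(Wa,\xi)$. This proves \eqref{E}. Next, \eqref{i1} and \eqref{i3} give
$$
\frac{J'}\mu=|\xi|^2-\eta^2|a|^2+|\beta|^2-|\alpha|^2+\frac{2\theta}\mu\bigl[(Wa,a)+(A_{p-1}\alpha,\alpha)\bigr]-\frac{(u,h)}{\mu^2}.
$$
Since $S$ is bounded, \eqref{J} follows. Finally, \eqref{P} follows from \eqref{i1} and \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{diag}]
Let $\Pi=\Pi(r)$ be the orthogonal projection of $L^2(\bigwedge^pY,g_r)$ onto the closure of the exact forms, and let $\Pi^\perp=1-\Pi$. This closed subspace does not depend on $r$, and the scalar product is smooth in $r$, so $\Pi$ is smooth in operator norm. The commutator $[\mathcal D,\Pi]$ is self-adjoint, and it is off-diagonal because $\Pi^2=\Pi$. Since $\Pi^\perp\partial_r\Pi=0$, we conclude that
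$$
[\mathcal D,\Pi]=\Pi^\perp W\Pi+\Pi W\Pi^\perp .
$$
Define
$$
w=\Pi^\perp a+\Pi b,\qquad z=\Pi^\perp(b+\theta a)-\Pi(a+\theta b).
$$
Then $a=(\Pi^\perp-\theta\Pi)w-\Pi z$ and $b=(\Pi-\theta\Pi^\perp)w+\Pi^\perp z$, and the first three relations in \eqref{wz} follow. Using \eqref{max} with $h=0$, and $\Pi^\perp d_Y=0=\Pi\delta_Y$, we compute
\begin{align*}
\mathcal Dw&=\mu z+\Pi^\perp Wa-\Pi Wb+[\mathcal D,\Pi](b-a)=\mu z+(\Pi^\perp-\Pi)Ww,\\
\mathcal Dz&=-\mu\eta^2w+\delta_Y\beta-d_Y\alpha+O\bigl(\kappa(|w|+|z|)\bigr).
\end{align*}
All implied constants in this proof are absolute. The first equation gives the last relation in \eqref{wz}. It also shows that $z=0$ on any open interval where $w=0$. There $a=b=0$, and $\alpha=\beta=0$ by the last line of \eqref{max}.

That line also gives $(\delta_Y\beta-d_Y\alpha,w)=(\beta,d_Ya)-(\alpha,\delta_Yb)=\mu T$. Hence
\begin{gather*}
(|w|^2)'=2\mu(w,z)+O(\kappa|w|^2),\\
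(w,z)'=\mu(|z|^2-\eta^2|w|^2+T)+O\bigl(\kappa|w|(|w|+|z|)\bigr).
\end{gather*}
Since $E_\sigma=E+2\sigma(w,z)+2\sigma^2|w|^2$, these two formulas and \eqref{exact} yield
$$
E_\sigma'+2\mu\sigma E_\sigma=2\widetilde T+4\mu\sigma|z+\sigma w|^2+2\sigma'(z+2\sigma w,w)+O(\kappa\Theta),
$$
where $\Theta=|z|^2+(1+\sigma)^2|w|^2$. The term containing $\sigma'$ is $O(|\sigma'|\Theta/(1+\sigma))$. Finally $|z|^2\leqslant2N_\sigma$ and $(1+\sigma)^2\leqslant2\eta^{-2}(\eta^2+\sigma^2)$, so $\Theta\leqslant4\eta^{-2}N_\sigma$. This proves \eqref{Es}, and also the bound for $\Phi\leqslant4\Theta+T$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{small}]
We use \eqref{i1}--\eqref{i3} in geodesic polar coordinates about $o$, where $A_j=(\rho-j)/r+O(r)$. The function
$$
F=|a|^2+|b|^2-T+\frac{2(\rho-p)}{\mu r}(a,b)
$$
satisfies, uniformly in $\mu$,
$$
F'=\frac{2T}r-\frac{2(\rho-p)}{\mu r^2}(a,b)+O(r\Phi),\qquad(rF)'=(1+O(r^2))\Phi .
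$$
Also $rF\to0$ as $r\to0$. So there is $r_0\leqslant1$ such that, on $(0,r_0]$, $F(r)$ is comparable to $r^{-1}\|U\|_{B(r)}^2$ and $\Phi\leqslant2(rF)'$. At points where $F'<0$ we then have $\Phi\leqslant2F$. Hence $F'\geqslant-C(\mu^{-1}r^{-2}+r)F$ on all of $(0,r_0]$. With $r_\mu=\min(r_0,1/\mu)$, integration gives $F(R)\leqslant CF(r_0)$ for $r_\mu\leqslant R\leqslant r_0$. This proves the lemma for $R\geqslant r_\mu/2$. For smaller $R$, the elliptic estimate at scale $r_\mu$ gives $\|U\|^2_{B(R)}\leqslant C(R/r_\mu)^n\|U\|^2_{B(r_\mu)}$, and the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} S. Agmon and L. H\"ormander, \emph{Asymptotic properties of solutions of differential equations with simple characteristics}, J. Analyse Math. 30 (1976), 1--38.

\bibitem{AKS} N. Aronszajn, A. Krzywicki and J. Szarski, \emph{A unique continuation theorem for exterior differential forms on Riemannian manifolds}, Ark. Mat. 4 (1962), 417--453.

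\bibitem{BK} A. Boussejra and K. Koufany, \emph{A characterization of the $L^2$-range of the generalized spectral projections related to the Hodge-de Rham Laplacian}, arXiv:2406.00536.

\bibitem{BK2} A. Boussejra and K. Koufany, \emph{Strichartz's conjecture for the spinor bundle over the real hyperbolic space}, arXiv:2501.03351.

\bibitem{BO} A. Boussejra and A. Ouald Chaib, \emph{A characterization of the $L^2$-range of the Poisson transforms on a class of vector bundles over the quaternionic hyperbolic spaces}, arXiv:2301.05304.

\bibitem{Bu1} N. Burq, \emph{D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel}, Acta Math. 180 (1998), 1--29.

\bibitem{Bu2} N. Burq, \emph{Lower bounds for shape resonances widths of long range Schr\"odinger operators}, Amer. J. Math. 124 (2002), 677--735.

\bibitem{CV} F. Cardoso and G. Vodev, \emph{Uniform estimates of the resolvent of the Laplace-Beltrami operator on infinite volume Riemannian manifolds. II}, Ann. Henri Poincar\'e 3 (2002), 673--691.

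\bibitem{CH} X. Chen and A. Hassell, \emph{Resolvent and spectral measure on non-trapping asymptotically hyperbolic manifolds II}, arXiv:1412.4427.

\bibitem{Ch} P. R. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. 12 (1973), 401--414.

\bibitem{DT} P. Deift and E. Trubowitz, \emph{Inverse scattering on the line}, Comm. Pure Appl. Math. 32 (1979), 121--251.

\bibitem{Io} A. D. Ionescu, \emph{On the Poisson transform on symmetric spaces of real rank one}, J. Funct. Anal. 174 (2000), 513--523.

\bibitem{IK} H. Isozaki and Y. Kurylev, \emph{Introduction to spectral theory and inverse problem on asymptotically hyperbolic manifolds}, MSJ Memoirs 32, 2014.

\bibitem{IS} K. Ito and E. Skibsted, \emph{Stationary scattering theory on manifolds, I, II}, arXiv:1602.07488 and arXiv:1602.07487.

\bibitem{Kai} K. Kaizuka, \emph{A characterization of the $L^2$-range of the Poisson transform related to Strichartz conjecture on symmetric spaces of noncompact type}, Adv. Math. 303 (2016), 464--501.

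\bibitem{Ka} T. Kato, \emph{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. 12 (1959), 403--425.

\bibitem{Ku} H. Kumura, \emph{Limiting absorption principle on manifolds having ends with various measure growth rate limits}, arXiv:math/0606125.

\bibitem{MN} A. M\'at\'e and P. Nevai, \emph{Bernstein's inequality in $L^p$ for $0<p<1$ and $(C,1)$ bounds for orthogonal polynomials}, Ann. of Math. 111 (1980), 145--154.

\bibitem{Ma} R. Mazzeo, \emph{The Hodge cohomology of a conformally compact metric}, J. Differential Geom. 28 (1988), 309--339.

\bibitem{Ra} J. Ralston, \emph{Solutions of the wave equation with localized energy}, Comm. Pure Appl. Math. 22 (1969), 807--823.

\bibitem{RT} I. Rodnianski and T. Tao, \emph{Effective limiting absorption principles, and applications}, arXiv:1105.0873.

\bibitem{Str} R. S. Strichartz, \emph{Harmonic analysis as spectral theory of Laplacians}, J. Funct. Anal. 87 (1989), 51--148.

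\bibitem{Va} A. Vasy, \emph{Analytic continuation and high energy estimates for the resolvent of the Laplacian on forms on asymptotically hyperbolic spaces}, arXiv:1206.5454.

\bibitem{Zw} M. Zworski, \emph{Semiclassical analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
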